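\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Unbounded zero sequences in spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study zero sequences, not assumed to be bounded, for the Hardy spaces of Dirichlet series $\mathscr{H}^p$ and for the Hilbert spaces $\mathscr{D}_\alpha$ defined by powers of the divisor function. We find the critical density, which is $\kappa=2/p$ and $\kappa=2^\alpha$, respectively. A sequence having at most $(\kappa-\epsilon)\log(1/\delta)$ points in $\sigma\geq 1/2+\delta$ for all small $\delta$ is a zero sequence, whatever its ordinates, while there are sets of uniqueness of density $\kappa$. We also show that Seip's theorem on bounded Blaschke sequences fails for $\mathscr{H}^2$ if the ordinates are allowed to grow, however slowly. Using the recently obtained zero-free half-plane for the Riemann zeta function, we prove that the theorem is restored when the Blaschke condition is weighted by $\log\log|t|$, and we obtain a corresponding result for the Bergman--type spaces. No smaller power of $\log\log|t|$ suffices.
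\end{abstract}
\maketitle

\section{Introduction}
For real $\alpha$, let $\mathscr{D}_\alpha$ be the Hilbert space of Dirichlet series $f(s)=\sum_{n\geq1}a_nn^{-s}$ with the first of the norms
\[\|f\|_{\mathscr{D}_\alpha}^2=\sum_{n=1}^\infty\frac{|a_n|^2}{[d(n)]^\alpha},\qquad \|f\|_{\mathscr{H}^p}^p=\lim_{T\to\infty}\frac{1}{2T}\int_{-T}^T|f(it)|^p\,dt,\]
where $d(n)$ is the number of divisors of $n$. For $1\leq p<\infty$, let $\mathscr{H}^p$ be the completion of the Dirichlet polynomials in the second norm \cite{bayart,HLS}, so that $\mathscr{H}^2=\mathscr{D}_0$. These are spaces of analytic functions in $\mathbb{C}_{1/2}=\{s=\sigma+it\,:\,\sigma>1/2\}$. Given such a space $\mathscr{X}$, we write $Z(\mathscr{X})$ for the collection of sequences $S=(s_j)=(\sigma_j+it_j)$ in $\mathbb{C}_{1/2}$ on which some non-trivial member of $\mathscr{X}$ vanishes. The other sequences are called sets of uniqueness. Multiplicities always count, also when we say that two functions agree on $S$.

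Seip \cite{seipzero} proved that a bounded sequence is in $Z(\mathscr{H}^2)$ if and only if it satisfies the Blaschke condition
\begin{equation}\label{eq:blaschke}
\sum_j(\sigma_j-1/2)<\infty.
\end{equation}
He also identified the bounded zero sequences of $\mathscr{D}_\alpha$, for $\alpha<0$, with those of a weighted Dirichlet space. Brevig \cite{brevig} did the same for $\alpha>0$, where weighted Bergman spaces appear. The bounded interpolating sequences for $\mathscr{H}^2$ had been found by Olsen and Seip \cite{olsenseip}. Like the recent solution of the local embedding problem for $\mathscr{H}^p$ in \cite{CFG}, these results concern bounded parts of the half-plane. However, almost periodicity forces a function with one zero to have an unbounded sequence of zeros, and a complete description of the zero sets is regarded as out of reach in \cite{seipzero}.

We do not give a complete description either. Our purpose is to find sharp sufficient conditions for unbounded sequences, first in terms of the abscissae alone and then in terms of both coordinates. Define the \emph{index} of $\mathscr{D}_\alpha$ to be $\kappa=2^\alpha$ and that of $\mathscr{H}^p$ to be $\kappa=2/p$, and set
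\[N_S(L)=\#\{j\,:\,\sigma_j-1/2\geq e^{-L}\}.\]
Our main result shows that the index is the least possible value of $\limsup N_S(L)/L$ for a set of uniqueness.

\begin{thm}\label{thm:density}
Let $\mathscr{X}$ be one of the spaces $\mathscr{D}_\alpha$ with $\alpha\in\mathbb{R}$ or $\mathscr{H}^p$ with $1\leq p<\infty$. Let $\kappa$ be its index and let $1/2<\theta<1$.
\begin{itemize}
\item[(a)] If $N_S(L)\leq\kappa L-L^\theta$ for all large $L$, then $S\in Z(\mathscr{X})$.
\item[(b)] There is a sequence $S\notin Z(\mathscr{X})$ with $N_S(L)\leq\kappa L+L^\theta$ for all $L\geq0$.
\end{itemize}
\end{thm}

Thus $\mathscr{H}^2$ has a set of uniqueness with $\sigma_j-1/2\leq e^{-(1-o(1))j}$, whereas every sequence with $\sigma_j-1/2\leq e^{-(1+\epsilon)j}$ is a zero sequence. Another consequence is that $Z(\mathscr{H}^p)$ determines $p$.

We next ask how far up the half-plane the local theory remains valid. Let $\alpha\geq0$ and $\beta=2^\alpha-1$. For $\beta>0$, let $d\nu_\beta=(\sigma-1/2)^{\beta-1}\,d\sigma\,dt$, and let $A_\beta$ be the Bergman space of analytic functions in $L^2(\mathbb{C}_{1/2},\nu_\beta)$. Let $A_0$ be the Hardy space $H^2(\mathbb{C}_{1/2})$, with $d\nu_0=dt$ on the boundary line. Put
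\[\ell(t)=\log\log(|t|+16).\]
We call $S$ \emph{$\gamma$-thin} if some $F\in A_\beta$ agrees with the constant $1$ on $S$ and satisfies
\begin{equation}\label{eq:thin}
\int|F(s)|^2\,[\ell(t)]^\gamma\,d\nu_\beta(s)<\infty.
\end{equation}
We will see that bounded zero sequences of $A_\beta$ are $\gamma$-thin for every $\gamma$. Hence the following result contains the existence theorems of \cite{seipzero} for $\alpha=0$ and of \cite{brevig} for $\alpha>0$.

\begin{thm}\label{thm:thin}
Let $\alpha\geq0$ and $\beta=2^\alpha-1$.
\begin{itemize}
\item[(a)] If $S$ is $2^\alpha$-thin, then $S\in Z(\mathscr{D}_\alpha)$. Moreover, every function in either of the spaces $\mathscr{D}_\alpha$ and $A_\beta$ agrees on $S$ with a function in the other.
\item[(b)] There is a sequence $S\notin Z(\mathscr{D}_\alpha)$ which is $\gamma$-thin for every $\gamma<2^\alpha$.
\end{itemize}
\end{thm}

For $\mathscr{H}^2$ the condition becomes explicit. It also turns out that no restriction on the growth of the ordinates can replace the weight.

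\begin{thm}\label{thm:blaschke}\leavevmode
\begin{itemize}
\item[(a)] The condition $\sum_j(\sigma_j-1/2)[\ell(t_j)]^\gamma<\infty$ is sufficient for $S\in Z(\mathscr{H}^2)$ if and only if $\gamma\geq1$.
\item[(b)] Let $h$ be any positive function with $h(\delta)\to\infty$ as $\delta\to0^+$. There is a sequence $S\notin Z(\mathscr{H}^2)$ which satisfies \eqref{eq:blaschke} and $|t_j|\leq h(\sigma_j-1/2)$ for every $j$.
\end{itemize}
\end{thm}

Theorem \ref{thm:thin}~(a), and through it the sufficiency in Theorem \ref{thm:blaschke}~(a), uses the following statement. There is some $0<c\leq1/6$ such that
\begin{equation}\label{eq:qrh}
\zeta(s)\neq0\qquad\text{for }\sigma>1-3c.
\end{equation}
This is obtained with $1-3c=7/8$ in the recent preprint \cite{openai}; see also \cite{liu}. If only the Vinogradov--Korobov region is used, our proofs give the same two conclusions with $\ell(t)$ replaced by $[\log(|t|+3)]^a$, for any $a>2/3$. Theorem \ref{thm:density} and all our counterexamples are independent of \eqref{eq:qrh}.

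To prove Theorem \ref{thm:density}~(a), we let each prime attempt to produce one zero. This splits the constant $1$ into orthogonal pieces indexed by the paths of a Markov chain. The building blocks are the one-point extremal functions of Shapiro and Shields \cite{SS}, and the orthogonality is modelled on the Takenaka--Malmquist system. For part (b), we use Kronecker's theorem to reproduce, at widely separated heights, the effect of a multiple zero in the Fock space. Theorem \ref{thm:thin}~(a) is proved by duality and compactness, as are the local results in \cite{olsensaksman,olsenseip}. To control large heights we sort the integers by their largest prime factor, a device familiar from the study of multiplicative functions (see e.g.\ \cite{harper}).

Throughout, $q$ denotes a prime, $\Omega(n)$ counts the prime factors of $n$ with multiplicity, and $\delta_j=\sigma_j-1/2$. Both $X\ll Y$ and $X=O(Y)$ mean that $|X|\leq CY$, and $X\asymp Y$ means that $X\ll Y\ll X$. Constants may always depend on the space and on $\theta$.

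\section{Proof of Theorem \ref{thm:density}}
Let $w$ be either of the multiplicative functions $w(n)=[d(n)]^\alpha$ with $\alpha\in\mathbb{R}$, or $w(n)=(2/p)^{\Omega(n)}$ with $p\geq2$. Let $\mathscr{D}_w$ be the Hilbert space with $\|f\|^2=\sum|a_n|^2/w(n)$. In the first case $\mathscr{D}_w=\mathscr{D}_\alpha$. In the second case we have
\begin{equation}\label{eq:weissler}
\|f\|_{\mathscr{H}^p}\leq\|f\|_{\mathscr{D}_w},
\end{equation}
by Weissler's inequality \cite{weissler} as extended to Dirichlet series by Bayart \cite{bayart}. In both cases the function
\[K(x)=\sum_{k=0}^\infty w(q^k)x^k=1+\kappa x+\cdots\]
is analytic in the unit disc and does not depend on $q$.

Given an infinite sequence $S$, set
\[b_{q,j}=1-\frac{1}{K(q^{-2\sigma_j})}=\kappa q^{-2\sigma_j}+O(q^{-2}).\]
Let $U_q$ be independent random variables, uniformly distributed on $[0,1]$. Consider a counter which starts at $0$ and visits the primes in increasing order. If it arrives at $q$ with the value $j-1$, then it moves to $j$ when $U_q<b_{q,j}$, and otherwise it keeps its value. Let $M(y)$ be its value after all the primes $q\leq y$ have been visited.

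\begin{lem}[Splitting Lemma]\label{lem:split}
If $M(y)\to\infty$ with positive probability, then $S\in Z(\mathscr{D}_w)$.
\begin{proof}
Define
\[g^0_{q,j}(s)=\frac{K(q^{-s-\overline{s_j}})}{K(q^{-2\sigma_j})}\qquad\text{and}\qquad g^1_{q,j}=1-g^0_{q,j}.\]
The numerator of $g^0_{q,j}$ is the reproducing kernel at $s_j$ for the subspace of power series in $q^{-s}$. Since $g^1_{q,j}(s_j)=0$, the two functions are orthogonal, and
\[\|g^0_{q,j}\|^2=1-b_{q,j},\qquad\|g^1_{q,j}\|^2=b_{q,j}.\]
Let $q_1<\cdots<q_m$ be the primes up to $y$. For $\varepsilon\in\{0,1\}^m$, put
\[f_\varepsilon=\prod_{i=1}^m g^{\varepsilon_i}_{q_i,j_i},\qquad\text{where }j_i=1+\varepsilon_1+\cdots+\varepsilon_{i-1}.\]
Summing over $\varepsilon_m$, then over $\varepsilon_{m-1}$ and so on, we find that $\sum_\varepsilon f_\varepsilon=1$.

Since $w$ is multiplicative, the inner product of two such functions factors over the primes. If $i$ is the first position where $\varepsilon$ and $\varepsilon'$ differ, then they have the same $j_i$, and the factor belonging to $q_i$ is zero. Hence the $f_\varepsilon$ are orthogonal. For the same reason, $\|f_\varepsilon\|^2$ is the probability that the successive increments of the counter are $\varepsilon_1,\ldots,\varepsilon_m$.

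If $\varepsilon_1+\cdots+\varepsilon_m\geq n$, then $f_\varepsilon$ has a separate factor vanishing at each of $s_1,\ldots,s_n$. The sum $f$ of these $f_\varepsilon$ therefore vanishes on $(s_1,\ldots,s_n)$, and
\[\|1-f\|^2=\mathbb{P}(M(y)<n).\]
Let $2\eta>0$ be the probability that $M(y)\to\infty$. Taking $y$ large, we get for every $n$ a function $f_n$ which vanishes on $(s_1,\ldots,s_n)$ and satisfies $\|1-f_n\|^2\leq1-\eta$. A weak limit of a subsequence vanishes on $S$ and satisfies the same inequality, so it is non-trivial.
\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:density}~(a)]
We first treat $\mathscr{D}_w$. Finitely many zeros can be supplied by the multipliers $1-2^{s_j-s}$, so we may assume that $S$ is infinite and discard finitely many points. Set $L_j=\log(1/\delta_j)$ and order the points so that $L_1\leq L_2\leq\cdots$. We may then assume that $L_1$ is as large as we please and that
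\begin{equation}\label{eq:jL}
j\leq N_S(L_j)\leq\kappa L_j-L_j^\theta\qquad\text{for all }j.
\end{equation}
Let $y_j=\exp(e^{L_j}/L_j)$ and $\rho_q=\inf\{b_{q,j}\,:\,y_j\geq q\}$. If $q\leq y_j$, then $q^{-2\delta_j}\geq1-2/L_j$ and $L_j\geq\max(1,\log\log q)$. Hence
\[\rho_q=\frac{\kappa}{q}+O\left(\frac{1}{q\max(1,\log\log q)}\right).\]
The variable $X_j=\#\{q\leq y_j\,:\,U_q<\rho_q\}$ is a sum of independent indicators, and Mertens' theorem gives $\mathbb{E}X_j=\kappa L_j+O(\log L_j)$. By \eqref{eq:jL} and Chernoff's inequality,
\[\mathbb{P}(X_j<j)\leq\exp\left(-\frac{(\mathbb{E}X_j-j)^2}{2\,\mathbb{E}X_j}\right)\leq\exp\left(-\frac{L_j^{2\theta-1}}{4\kappa}\right).\]
Since $L_j\geq\max(L_1,j/\kappa)$, the sum of these probabilities is less than $1$ when $L_1$ is large. Thus, with positive probability, $X_j\geq j$ for all $j$.

We claim that on this event $M(y_j)\geq j$ for all $j$. Suppose that $j$ is the least index for which this fails. Let $q\leq y_j$, and let $i-1$ be the value of the counter on arrival at $q$, so that $i\leq j$. Then $q\leq y_i$. This is clear if $i=j$, and it follows from $M(y_i)\geq i$ if $i<j$. Hence $b_{q,i}\geq\rho_q$, and the counter moves at every prime counted by $X_j$. We get $M(y_j)\geq X_j\geq j$, which is a contradiction. Lemma \ref{lem:split} now shows that $S\in Z(\mathscr{D}_w)$.

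In view of \eqref{eq:weissler}, only $\mathscr{H}^p$ with $1\leq p<2$ remains. Split the ordered sequence according to the parity of $j$. The counting function of each half is at most $N_S(L)/2+1$, so each half satisfies the hypothesis for $\mathscr{H}^{2p}$ with a slightly smaller $\theta$. The product of the two resulting functions vanishes on $S$, and it is in $\mathscr{H}^p$ by the Cauchy--Schwarz inequality.
\end{proof}

For part (b) we need Kronecker's theorem. The following crude quantitative form, proved by the method of Bohr and Jessen \cite{BJ}, will also give the sharpness in Theorem \ref{thm:thin}.

\begin{lem}\label{lem:kronecker}
Let $y$ be large and let $|\chi_q|=1$ for $q\leq y$. Every interval of length $\exp(y^6)$ contains a number $t$ such that $|q^{-it}-\chi_q|\leq1/y$ for all $q\leq y$.
\begin{proof}
Let $J=\lceil y^4\rceil$ and
\[R(t)=\Bigg(\frac{1}{y^2}-\sum_{q\leq y}|q^{-it}-\chi_q|^2\Bigg)\prod_{q\leq y}\frac1J\Bigg|\sum_{k=0}^{J-1}(\overline{\chi_q}q^{-it})^k\Bigg|^2.\]
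By unique factorization, the constant term of this exponential sum is $y^{-2}-\sum_{q\leq y}2/J\geq y^{-2}/2$. The other frequencies have the form $\log(a/b)$ with distinct positive integers $a,b\leq\prod_{q\leq y}q^J\leq4^{yJ}$, so their moduli are at least $4^{-yJ}$. The moduli of the coefficients add up to at most $5yJ^y$. The integral of $R$ over our interval is therefore at least $\exp(y^6)y^{-2}/2-10yJ^y4^{yJ}>0$. Any $t$ with $R(t)>0$ will do.
\end{proof}
\end{lem}

Let $f\in\mathscr{X}$ have norm at most $1$. Helson's inequality $\|f\|_{\mathscr{D}_1}\leq\|f\|_{\mathscr{H}^1}$ from \cite{helson} shows that $\mathscr{X}$ is contractively contained in some $\mathscr{D}_\alpha$. By the Cauchy--Schwarz inequality there is then a constant $C$ such that
\begin{equation}\label{eq:abs}
\sum_{n=1}^\infty|a_n|n^{-1/2-\delta/2}\leq\delta^{-C},\qquad0<\delta\leq1/2.
\end{equation}
Given numbers $z_q$ in the unit disc, all but finitely many equal to zero, let $z(n)$ be the completely multiplicative function with $z(q)=z_q$. The Bohr lift $\mathscr{B}f(z)=\sum a_nz(n)$ converges absolutely. We have $|\mathscr{B}f(z)|^2\leq\prod_qK(|z_q|^2)$ for $\mathscr{D}_\alpha$ by the Cauchy--Schwarz inequality, and $|\mathscr{B}f(z)|^p\leq\prod_q(1-|z_q|^2)^{-1}$ for $\mathscr{H}^p$ by \cite{colegamelin}. In either case,
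\begin{equation}\label{eq:point}
\log|\mathscr{B}f(z)|\leq\frac{\kappa}{2}\sum_q|z_q|^2+O\Bigg(\sum_q|z_q|^4\Bigg)\qquad\text{if all }|z_q|\leq3/4.
\end{equation}
Finally, let $f_Q$ be the part of the series $f$ in which $n$ has no prime factor larger than $Q$. It converges absolutely for $\sigma>0$.

\begin{lem}[Cluster Lemma]\label{lem:cluster}
Fix an integer $Q\geq13$ and a real number $\tau$. For every large $L$ there is a set of $N=\lfloor\kappa L+L^\theta/2\rfloor$ points $\sigma+it_k$ on the line $\sigma=1/2+e^{-L}$ with the following properties. The ordinates are at least $1$ apart and satisfy $\ell(t_k)\asymp L^2e^L$. If $\|f\|_{\mathscr{X}}\leq1$ and $f$ vanishes at these points, then
\[|f_Q(\sigma+i\tau)|\leq1/L.\]
\begin{proof}
Here the constants may depend on $Q$. Let $\delta=e^{-L}$, $y=\exp(L^2e^L)$ and $T=\exp(y^6)$. For $|\omega|\leq3$, let $\phi(\omega)=\mathscr{B}f(z)$, where
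\[z_q=q^{-\sigma-i\tau}\quad(q\leq Q),\qquad z_q=\omega q^{-\sigma}\quad(Q<q\leq y),\qquad z_q=0\quad(q>y).\]
Then $\phi$ is analytic and $\phi(0)=f_Q(\sigma+i\tau)$. Since $\sum_qq^{-2\sigma}=L+O(1)$, the estimate \eqref{eq:point} gives
\begin{equation}\label{eq:fock}
|\phi(\omega)|\ll\exp\left(\kappa L|\omega|^2/2\right).
\end{equation}

Let $\omega_k=\exp(ik/L^2)$ for $1\leq k\leq N$. Choose $t_k\in[2kT,(2k+1)T]$ by Lemma \ref{lem:kronecker}, with $\chi_q=q^{-i\tau}$ for $q\leq Q$ and $\chi_q=\omega_k$ for $Q<q\leq y$. These ordinates have the stated size and separation. If $z$ corresponds to $\omega=\omega_k$, then $|z(n)-n^{-\sigma-it_k}|$ is at most $n^{-\sigma}\Omega(n)/y$ for $n\leq y$ and at most $2n^{-\sigma}$ for $n>y$. In both cases it is at most $2y^{-\delta/2}n^{-1/2-\delta/2}$. Hence \eqref{eq:abs} yields
\begin{equation}\label{eq:small}
|\phi(\omega_k)|\leq|f(\sigma+it_k)|+2e^{-L^2/2+CL}\leq e^{-L^2/3}.
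\end{equation}

Set $\psi(\omega)=\phi(\omega)e^{-\kappa L\omega}$, $P(\omega)=\prod_k(\omega-\omega_k)$ and $r=1+L^{-1/2}$. By the residue theorem,
\begin{equation}\label{eq:residue}
\frac{\phi(0)}{P(0)}=\frac{1}{2\pi i}\int_{|\omega-1|=r}\frac{\psi(\omega)}{\omega P(\omega)}\,d\omega-\sum_{k=1}^N\frac{\psi(\omega_k)}{\omega_kP'(\omega_k)}.
\end{equation}
On the circle we have $|\omega|\geq L^{-1/2}$ and $|\omega|^2-2\Re(\omega)=r^2-1$, so \eqref{eq:fock} gives $|\psi(\omega)|\ll\exp(\kappa L^{1/2})$. Moreover,
\[|P(\omega)|\geq(r-N/L^2)^N\gg r^N\gg\exp\left(\kappa L^{1/2}+L^{\theta-1/2}/2\right).\]
The integral in \eqref{eq:residue} is therefore $O(L^{1/2}\exp(-L^{\theta-1/2}/2))$. Since $|P'(\omega_k)|\geq(2L^2)^{-N}$, the sum is $O(e^{-L^2/4})$ by \eqref{eq:small}. As $|P(0)|=1$, we are done.
\end{proof}
\end{lem}

\begin{proof}[Final step in the proof of Theorem \ref{thm:density}]
Let $(Q_m,\tau_m)$ be a sequence in which every pair of an integer $Q\geq13$ and a rational $\tau$ occurs infinitely often. Let $S$ be the union of the sets given by Lemma \ref{lem:cluster} for $(Q_m,\tau_m)$ and $L=L_m$. We choose $L_m\geq m$ to increase so rapidly that all the ordinates are at least $1$ apart, and that the first $m-1$ sets together have at most $L_m^\theta/2$ points. Then $N_S(L)\leq\kappa L+L^\theta$.

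If $f\in\mathscr{X}$ vanishes on $S$, then Lemma \ref{lem:cluster} and continuity give $f_Q(1/2+i\tau)=0$ for every $Q\geq13$ and every rational $\tau$. Since $f_Q$ is analytic for $\sigma>0$, it vanishes identically. Hence all the coefficients of $f$ are zero.
\end{proof}

The first two statements below are counterparts of theorems of Horowitz \cite{horowitz} for Bergman spaces. The third says that the best condition of Blaschke type on the abscissae is the same for all our spaces, and that it is the condition found in \cite{SS} for the classical Dirichlet space.

\begin{cor}\label{cor:density}
Let $\mathscr{X}$ be as in Theorem \ref{thm:density}.
\begin{itemize}
\item[(a)] If $1\leq p<r<\infty$, then $Z(\mathscr{H}^r)$ is strictly contained in $Z(\mathscr{H}^p)$.
\item[(b)] The union of two sequences in $Z(\mathscr{X})$ need not be in $Z(\mathscr{X})$.
\item[(c)] Let $\varphi$ be positive and non-decreasing on $(0,\infty)$. Then $\sum_j\varphi(\delta_j)<\infty$ is sufficient for $S\in Z(\mathscr{X})$ if and only if $\liminf_{\delta\to0^+}\varphi(\delta)\log(1/\delta)>0$.
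\end{itemize}
\begin{proof}
The set of uniqueness for $\mathscr{H}^r$ in Theorem \ref{thm:density}~(b) satisfies the hypothesis of Theorem \ref{thm:density}~(a) for $\mathscr{H}^p$. This gives (a). For (b), order the set of uniqueness for $\mathscr{X}$ by abscissae and split it according to the parity of $j$. In (c), if the lower limit is positive and the series converges, then $N_S(L)=o(L)$. If the lower limit is zero, we can choose the numbers $L_m$ above so that $L_m\varphi(e^{-L_m})\leq2^{-m}$.
\end{proof}
\end{cor}

\begin{rem}
The repeated abscissae in our example are not what makes the Blaschke condition fail. Let any $\delta_j\to0$ be prescribed, subject only to $N_S(L)\geq L^5$ for arbitrarily large $L$. For instance, take $\delta_j=j^{-100}$. Then the ordinates can be chosen so that $S\notin Z(\mathscr{X})$. Indeed, there are arbitrarily large $L$ for which at least $(\kappa+1)L^3$ of the $\delta_j$ lie within $e^{-L}/8$ of $e^{-L}$. Assign each ordinate $t_k$ of Lemma \ref{lem:cluster} to $\lfloor L^2\rfloor$ of them. If $f$ vanishes at the resulting points, then \eqref{eq:abs} and Jensen's formula in the disc of radius $e^{-L}/2$ give $|f(\sigma+it_k)|\leq e^{CL}4^{-\lfloor L^2\rfloor}$. Thus \eqref{eq:small} still holds, and the rest of the proof is unchanged.
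\end{rem}

\section{Proof of Theorem \ref{thm:thin}}
In this section $\alpha\geq0$ and $\kappa=2^\alpha=\beta+1$, and $Y$ runs through the numbers $1/2,1,2,4,\ldots$. Set $T(Y)=\exp(e^{cY})$, with $c$ as in \eqref{eq:qrh}. The zero-free region enters only through the following standard estimate.

\begin{lem}\label{lem:primes}
Uniformly for $\Re(z)\geq0$ and $|\Im(z)|\leq2T(Y)$, we have
\[\sum_{Y\leq\log q<4Y}\frac{\log q}{q^{1+z}}=\int_Y^{4Y}e^{-z\xi}\,d\xi+O(Y^{-\kappa}).\]
\begin{proof}
By \eqref{eq:qrh} and the partial fraction formula for $\zeta'/\zeta$ \cite[Theorem 9.6~(A)]{titchmarsh}, we have $\zeta'(s)/\zeta(s)+1/(s-1)\ll\log(|t|+2)$ for $\sigma\geq1-5c/2$. Apply Perron's formula to $-\zeta'(w+it)/\zeta(w+it)$, truncated at a height in $[x,x+3]$ which is at distance at least $1$ from $|t|$, and move the contour to $\Re(w)=1-5c/2$. After removing the higher prime powers we get
\[\sum_{q\leq x}q^{-it}\log q=\frac{x^{1-it}}{1-it}+O\left(x^{1-2c}\log(|t|+2)\right).\]
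(If the pole is not crossed, then the main term is $O(1)$.) For $t=\Im(z)$ and $x\geq e^Y$, the error is $O(x^{1-c})$. Abel summation against $x^{-1-\Re(z)}$ gives the result with the error $O(e^{-cY})$.
\end{proof}
\end{lem}

We use the Paley--Wiener representation, as in \cite{brevig}. The functions in $A_\beta$ are the Laplace transforms $G(s)=\int_0^\infty\phi(\xi)e^{-(s-1/2)\xi}\,d\xi$ with $\int_0^\infty|\phi(\xi)|^2\xi^{-\beta}\,d\xi<\infty$, and the last integral is a constant multiple of $\|G\|_{A_\beta}^2$.

Let $\mathscr{E}$ be the set of finite linear combinations $\Lambda$ of the functionals $g\mapsto g^{(k)}(s_j)$, where $k$ is less than the multiplicity of $s_j$ in $S$. To $\Lambda\in\mathscr{E}$ we associate the function $u(\xi)=\Lambda(e^{-(s-1/2)\xi})$, so that $\Lambda G=\int_0^\infty\phi(\xi)u(\xi)\,d\xi$. Put
\[\|u\|^2=\int_0^\infty|u(\xi)|^2\xi^\beta\,d\xi\qquad\text{and}\qquad\Sigma(u)=\sum_{n=2}^\infty\frac{[d(n)]^\alpha}{n}|u(\log n)|^2.\]
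The norm of $\Lambda$ on $A_\beta$ is a constant multiple of $\|u\|$. The square of its norm on $\mathscr{D}_\alpha$ is $|u(0)|^2+\Sigma(u)$, and on the subspace where $a_1=0$ it is $\Sigma(u)$. Let $E$ be the closure of the set of these functions $u$ in the norm $\|\cdot\|$. The shifts $u\mapsto u(\cdot+x)$ with $x\geq0$ are contractions, and they preserve $E$ by the Leibniz rule.

\begin{lem}[Sampling Lemma]\label{lem:sampling}
Suppose that $S$ is $\kappa$-thin. Then the functions in $E$ are continuous on $[0,\infty)$, and
\[\sup_{\xi\geq0}|u(\xi)|^2\ll\|u\|^2\asymp\Sigma(u)\]
for every $u\in E$. The implied constants may depend on $S$.
\begin{proof}
Let $F$ be as in \eqref{eq:thin} with $\gamma=\kappa$. Every $u\in E$ defines a functional on $A_\beta$, which is the inner product with some $U\in A_\beta$ such that $\|U\|_{A_\beta}\asymp\|u\|$. If $u$ comes from $\Lambda\in\mathscr{E}$, then $u(\xi)=\Lambda(Fe^{-(s-1/2)\xi})$, because $F$ agrees with $1$ on $S$. This means that
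\begin{equation}\label{eq:rep}
u(\xi)=\int e^{-(s-1/2)\xi}\,d\mu(s),\qquad d\mu=F\overline{U}\,d\nu_\beta.
\end{equation}
The total variation of $\mu$ is $O(\|u\|)$, so \eqref{eq:rep} extends to every $u\in E$. Since $\xi\mapsto Fe^{-(s-1/2)\xi}$ is continuous with values in $L^2(\nu_\beta)$, the unit ball of $E$ is uniformly bounded and equicontinuous on $[0,\infty)$.

We begin by comparing, for $x\geq0$, the quantities
\[P_Y(x)=\sum_{Y\leq\log q<4Y}\frac{\log q}{q}|u(x+\log q)|^2,\qquad I_Y(x)=\int_Y^{4Y}|u(x+\xi)|^2\,d\xi.\]
Let
\[\epsilon_Y=\int_{|t|>T(Y)}|F|^2\,d\nu_\beta\qquad\text{and}\qquad\eta_Y=Y^\kappa\epsilon_Y+1/Y.\]
The sum of $Y^\kappa$ over those $Y$ with $T(Y)<|t|$ is $O([\ell(t)]^\kappa)$, so \eqref{eq:thin} gives $\sum_Y\eta_Y<\infty$.

Write $u=u_1+u_2$, where $u_1$ is the part of the integral \eqref{eq:rep} with $|t|\leq T(Y)$. Expanding $|u_1|^2$ as a double integral and applying Lemma \ref{lem:primes} with $z=s+\overline{s'}-1$, we see that the two quantities formed with $u_1$ differ by $O(Y^{-\kappa}\|u\|^2)$. The Cauchy--Schwarz inequality gives $|u_2|^2\ll\epsilon_Y\|u\|^2$, so both quantities formed with $u_2$ are $O(Y\epsilon_Y\|u\|^2)$. By the triangle inequality we obtain, uniformly in $x$,
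\begin{equation}\label{eq:compare}
P_Y(x)\ll I_Y(x)+Y^{-\beta}\eta_Y\|u\|^2,\qquad I_Y(x)\ll P_Y(x)+Y^{-\beta}\eta_Y\|u\|^2.
\end{equation}

We now bound $\Sigma(u)$ from above. Let $\mathscr{S}_Y$ be the set of positive integers whose prime factors are all less than $e^{4Y}$. For these primes $q^{1/(8Y)}=1+O(Y^{-1}\log q)$, so the Euler product and Mertens' theorems give
\begin{equation}\label{eq:rankin}
\sum_{m\in\mathscr{S}_Y}\frac{[d(m)]^\alpha}{m}\,m^{1/(8Y)}\ll Y^\kappa.
\end{equation}
Write each $n\geq2$ as $qm$, where $q$ is its largest prime factor, and note that $d(n)\leq2d(m)$. By \eqref{eq:compare} and \eqref{eq:rankin},
\[\Sigma(u)\ll\sum_Y\frac1Y\sum_{m\in\mathscr{S}_Y}\frac{[d(m)]^\alpha}{m}P_Y(\log m)\ll\sum_Y\frac1Y\sum_{m\in\mathscr{S}_Y}\frac{[d(m)]^\alpha}{m}I_Y(\log m)+\|u\|^2.\]
The value $|u(\xi)|^2$ enters into $I_Y(\log m)$ only if $Y\leq\xi$ and $\log m\geq\xi-4Y$. By \eqref{eq:rankin}, its total weight in the last double sum is
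\[\ll\sum_{Y\leq\xi}Y^\beta e^{-\xi/(8Y)}\ll\xi^\beta.\]
Hence $\Sigma(u)\ll\|u\|^2$.

For the lower bound we keep only the integers $n=qm$ with $m<e^Y\leq q<e^{4Y}$. Each $n$ arises at most twice, since $q$ is its largest prime factor, and $d(n)\geq d(m)$. The Ramanujan--Wilson formula \cite{wilson} implies that $\sum_{m<e^Y}[d(m)]^\alpha/m\asymp Y^\kappa$. Since $[Y+\log m,4Y+\log m]$ contains $[2Y,4Y]$, we get from \eqref{eq:compare} that
\begin{align*}
\int_{2Y}^{4Y}|u(\xi)|^2\xi^\beta\,d\xi&\ll\frac1Y\sum_{m<e^Y}\frac{[d(m)]^\alpha}{m}I_Y(\log m)\\
&\ll\frac1Y\sum_{m<e^Y}\frac{[d(m)]^\alpha}{m}P_Y(\log m)+\eta_Y\|u\|^2.
\end{align*}
We sum over $Y\geq Y_0$ and add the integral over $[0,2Y_0]$ to both sides. If $Y_0$ is large, then the terms $\eta_Y\|u\|^2$ can be absorbed, and we arrive at
\begin{equation}\label{eq:fredholm}
\|u\|^2\ll\Sigma(u)+\int_0^{2Y_0}|u(\xi)|^2\xi^\beta\,d\xi.
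\end{equation}

It remains to remove the last term. By \eqref{eq:fredholm} and the Arzel\`a--Ascoli theorem, every bounded sequence $(u_k)$ in $E$ with $\Sigma(u_k)\to0$ has a convergent subsequence. Consequently $E_0=\{u\in E\,:\,\Sigma(u)=0\}$ has finite dimension, and it is enough to prove that $E_0=\{0\}$.

Suppose not. The shifts by $\log2$ and $\log3$ commute and preserve $E_0$, so there is a non-zero $u\in E_0$ with
\[u(\xi+\log2)=au(\xi)\qquad\text{and}\qquad u(\xi+\log3)=bu(\xi)\]
for all $\xi\geq0$. If $ab\neq0$, then $u(\log2)=0$ implies that $u$ vanishes at every non-negative number in $\mathbb{Z}\log2+\mathbb{Z}\log3$, and so $u=0$ by continuity. If $ab=0$, then $u$ is supported in $[0,\log3]$, and for $x$ in this interval we have
\[|u(x)|^2\ll\|u(\cdot+x)\|^2\ll\int_x^{\log3}|u(\xi)|^2\,d\xi.\]
Gr\"onwall's inequality gives $u=0$ in this case too, and we have a contradiction.
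\end{proof}
\end{lem}

\begin{proof}[Final step in the proof of Theorem \ref{thm:thin}]
Let $S$ be $\kappa$-thin and $G\in A_\beta$. Lemma \ref{lem:sampling} gives $|\Lambda G|^2\ll\Sigma(u)\|G\|^2_{A_\beta}$ for $\Lambda\in\mathscr{E}$. By the Hahn--Banach theorem there is some $f\in\mathscr{D}_\alpha$ with $a_1=0$ such that $\Lambda f=\Lambda G$ for all $\Lambda\in\mathscr{E}$. In other words, $f$ agrees with $G$ on $S$. When $G=F$, the function $1-f$ is non-trivial and vanishes on $S$. In the same way, the estimate $|u(0)|^2+\Sigma(u)\ll\|u\|^2$ shows that every $f\in\mathscr{D}_\alpha$ agrees on $S$ with some $G\in A_\beta$. This proves (a).

For (b), let $S$ be the set of uniqueness for $\mathscr{D}_\alpha$ constructed in Section 2, and let $0\leq\gamma<\kappa$. Fix an integer $k>\kappa$ and put
\[g_j(s)=\left(\frac{2\delta_j}{s+\overline{s_j}-1}\right)^k\qquad\text{and}\qquad F=1-\prod_j(1-g_j).\]
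The ordinates are separated and $k\geq2$, so $\sum_j|g_j|$ is bounded in $\mathbb{C}_{1/2}$. Hence $|F|\ll\sum_j|g_j|$, and clearly $F(s_j)=1$. Using $\ell(t)\ll\ell(t_j)\,\ell((t-t_j)/\delta_j)$ and a change of variables, we find that
\[\int|g_j(s)|^2[\ell(t)]^\gamma\,d\nu_\beta(s)\ll\delta_j^\kappa[\ell(t_j)]^\gamma.\]
Now \eqref{eq:thin} follows from the triangle inequality, since Lemma \ref{lem:cluster} gives
\begin{equation}\label{eq:example}
\sum_j\left(\delta_j^\kappa[\ell(t_j)]^\gamma\right)^{1/2}\ll\sum_mL_m^{1+\gamma}e^{-(\kappa-\gamma)L_m/2}<\infty.
\end{equation}
The case $\gamma=0$ of this estimate shows that $F\in A_\beta$.
\end{proof}

\begin{rem}
To avoid \eqref{eq:qrh}, fix $2/3<a<1$ and take $T(Y)=\exp(Y^{1/a})$. In the proof of Lemma \ref{lem:primes} we have $e^Y\leq x\leq e^{4Y}$, so all heights are at most $\exp(O(Y^{1/a}))$. The Vinogradov--Korobov region and the accompanying bound for $\zeta'/\zeta$ \cite[\S6.19]{titchmarsh} then allow us, for large $Y$, to move the contour to $\Re(w)=1-Y^{-b}$, where $2/(3a)<b<1$. The resulting error is $Y^{O(1)}\exp(-Y^{1-b})$, which is sufficient. The rest of the proof of (a) is unchanged, with $[\log(|t|+3)]^a$ in place of $\ell(t)$.
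\end{rem}

\begin{rem}
Let us verify that every bounded $S\in Z(A_\beta)$ is $\gamma$-thin for all $\gamma$, by a continuation argument of the kind used in \cite{AC}. There is some $G\in A_\beta$ whose zero sequence is exactly $S$ (see \cite{horowitz} when $\beta>0$). Fix an integer $k>\kappa$, so that $s^{-k}\in A_\beta$. For $\Lambda\in\mathscr{E}$ of norm $1$ on $A_\beta$, consider the rational function $R(w)=\Lambda(s^{-k}/(w-s))$, whose poles are in $S$. Let $w$ lie in a fixed annulus far outside $S$, and let $\varrho=|\Re(w)-1/2|$.

If $\Re(w)<1/2$, then $R(w)\ll1/\varrho$. If $\Re(w)>1/2$, we may replace $s^{-k}$ by $s^{-k}-w^{-k}G(s)/G(w)$. This function vanishes at $w$, so division by $w-s$ multiplies its norm by $O(1/\varrho)$, and $R(w)\ll(1+|G(w)|^{-1})/\varrho$. Since $G(s)\ll(\sigma-1/2)^{-\kappa/2}$, Harnack's inequality along a chain of $O(\log(2+1/\varrho))$ discs gives $\log^+(1/|G(w)|)\ll\varrho^{-C}$. Hence $\log^+|R(w)|\ll\varrho^{-C}$ on both sides of the line.

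Levinson's $\log\log$ theorem \cite[Chapter VII]{koosis} says that analytic functions with such a majorant are locally uniformly bounded. Thus $R\ll1$ on a circle surrounding $S$, and
\[\Lambda(s)=\frac{1}{2\pi i}\oint w^{k+1}R(w)\,dw\ll1.\]
By the Hahn--Banach theorem some $F_1\in A_\beta$ agrees with $s$ on $S$, and $F(s)=F_1(s)/s$ satisfies \eqref{eq:thin} for every $\gamma$.
\end{rem}

\section{Blaschke-type conditions for $\mathscr{H}^2$}
We now specialize to $\alpha=0$, where thinness can be checked with a Blaschke product.

\begin{proof}[Proof of Theorem \ref{thm:blaschke}~(a)]
For $\gamma<1$ the condition is not sufficient, by \eqref{eq:example} with $\kappa=1$. Suppose that $\sum_j\delta_j\ell(t_j)<\infty$. Let
\[B_j(s)=\frac{s-s_j}{s+\overline{s_j}-1}=1-\frac{2\delta_j}{s+\overline{s_j}-1},\qquad F=1-\prod_jB_j=\sum_jB_1\cdots B_{j-1}(1-B_j).\]
The terms of the last series are orthogonal in $A_0$, so $\int|F|^2\,d\nu_0=4\pi\sum_j\delta_j$. For $T\geq1$, write $\prod_jB_j=B'B''$, where $B'$ contains the factors with $|t_j|\leq T/2$. Then $|F|\leq|1-B'|+|1-B''|$, and $|1-B'|\ll1/|t|$ when $|t|>T$. Applying the norm identity to $B''$, we get
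\[\int_{|t|>T}|F|^2\,d\nu_0\ll\frac1T+\sum_{|t_j|>T/2}\delta_j.\]
Integration against $\ell'(T)\,dT$ gives \eqref{eq:thin} with $\gamma=1$, and Theorem \ref{thm:thin}~(a) applies.
\end{proof}

The same argument extends the interpolation theorem of \cite{olsenseip}, and here the weight is exactly optimal. A sequence of distinct points with bounded abscissae is interpolating for $\mathscr{H}^2$, or for $A_0$, if the problem $f(s_j)=c_j$ has a solution in that space whenever $\sum_j|c_j|^2\delta_j<\infty$. For $A_0$ this is equivalent \cite{SSint} to Carleson's condition
\begin{equation}\label{eq:carleson}
\inf_j\prod_{i\neq j}|B_i(s_j)|>0.
\end{equation}
In what follows, $k_s$ is the vector $(n^{-s})_{n\geq1}$ in $\ell^2$, which represents evaluation at $s$ in $\mathscr{H}^2$.

\begin{cor}\label{cor:interpolation}
A sequence of distinct points with $\sum_j\delta_j\ell(t_j)<\infty$ is interpolating for $\mathscr{H}^2$ if and only if it satisfies \eqref{eq:carleson}. This fails if $\ell$ is replaced by any positive function $W$ with $W(t)=o(\ell(t))$ as $t\to\infty$.
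\begin{proof}
We have just seen that such a sequence is $1$-thin, so the first statement follows from Theorem \ref{thm:thin}~(a).

For the second, let $y=\exp(m/\delta_m)$ and $T=\exp(y^6)$, and choose $t_m\in[T,2T]$ by Lemma \ref{lem:kronecker} with all $\chi_q=1$. Then $\ell(t_m)\ll m/\delta_m$. Let $S$ consist of the points $s_m=1/2+\delta_m$ and $s_m'=s_m+it_m$. If $\delta_m$ decreases rapidly enough, then \eqref{eq:carleson} holds and $\delta_m(W(0)+W(t_m))\leq2^{-m}$. On the other hand,
\[\|k_{s_m}-k_{s_m'}\|^2\leq\left(\frac{2\log y}{y}\right)^2\zeta(1+2\delta_m)+4\sum_{n>y}n^{-1-2\delta_m}=o(1/\delta_m).\]
If $S$ were interpolating for $\mathscr{H}^2$, the closed graph theorem would give functions $f_m$ of bounded norm with $f_m(s_m)=\delta_m^{-1/2}$ and $f_m(s_m')=0$. This contradicts the last estimate.
\end{proof}
\end{cor}

We turn to Theorem \ref{thm:blaschke}~(b). Call a finite subset of $\mathbb{C}_{1/2}$ \emph{admissible} if its points satisfy $|t|\leq h(\sigma-1/2)$. Its \emph{mass} is the sum of the numbers $\sigma-1/2$, and its \emph{span} is the linear span of the corresponding vectors $k_s$.

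Let $\mathscr{C}$ be the closed convex hull in $\ell^2$ of $\{k_s\,:\,s\in\mathbb{C}_{1/2}\}$. If $\chi$ is completely multiplicative and unimodular, then Kronecker's theorem shows that the coordinatewise product $\chi k_s$ is a limit of vectors $k_{s+it}$. Hence $\chi\mathscr{C}\subseteq\mathscr{C}$. The idea of the next lemma is that the error made when we approximate an element of $\mathscr{C}$ by sampling lives on integers with about $\log(1/\delta)$ prime factors, so a suitable $\chi$ reverses its sign.

\begin{lem}[Halving Lemma]\label{lem:halving}
Let $v\in\mathscr{C}$ and $\lambda,\epsilon>0$.
\begin{itemize}
\item[(a)] There is an admissible set of mass at most $\lambda$ whose span contains a vector $V$ with $\|v-V\|\leq2\lambda^{-1/2}$.
\item[(b)] There are an admissible set of mass at most $\lambda$, a vector $V$ in its span and a vector $v'\in\mathscr{C}$ such that $\|v-(V+v')/2\|\leq\epsilon$.
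\end{itemize}
\begin{proof}
For $g\in L^1(\mathbb{R})$, let $v_g$ be the sequence with entries $\int n^{-1/2-it}g(t)\,dt$. The local embedding $\int_\tau^{\tau+1}|f(1/2+it)|^2\,dt\ll\|f\|^2_{\mathscr{H}^2}$ of \cite{HLS} gives, by duality,
\[\|v_g\|\ll\sum_{k\in\mathbb{Z}}\sup_{k\leq t\leq k+1}|g(t)|.\]
We have $k_s=v_g$ when $g$ is the Poisson kernel of $\mathbb{C}_{1/2}$ at $s$. Truncating, normalizing and taking convex combinations, we can therefore approximate $v$ as closely as we wish by $v_g$, where $g$ is a bounded probability density of compact support. Fix such a $g$ with $\|v-v_g\|<\min(\epsilon,\lambda^{-1/2})$.

Let $\delta$ be small, $L=\log(1/\delta)$ and $N=\lfloor\lambda/\delta\rfloor$. Choose $t_1,\ldots,t_N$ independently with density $g$. The points $1/2+\delta+it_j$ have mass at most $\lambda$, and they form an admissible set when $\delta$ is small, because $h(\delta)\to\infty$. Let $V$ be the average of the corresponding $N$ vectors $k_s$. The $n$th entry of $\mathbb{E}V$ is $n^{-\delta}$ times that of $v_g$, so $\mathbb{E}V\to v_g$ as $\delta\to0$. The $n$th entry of $V$ has variance at most $n^{-1-2\delta}/N$. Hence
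\[\mathbb{E}\|V-\mathbb{E}V\|^2\leq\zeta(1+2\delta)/N\leq1/\lambda\]
for small $\delta$, which proves (a).

For (b), let $\chi(n)=\exp(i\pi\Omega(n)/L)$. The Euler products give
\[\frac{1}{\zeta(1+2\delta)}\sum_{n=1}^\infty\frac{\chi(n)}{n^{1+2\delta}}=\exp\Bigg((e^{i\pi/L}-1)\sum_qq^{-1-2\delta}+O(1/L)\Bigg)\longrightarrow-1\]
as $\delta\to0$. Since $|1+\chi|^2=2+2\Re(\chi)$, it follows that
\[\mathbb{E}\|(1+\chi)(V-\mathbb{E}V)\|^2\leq\frac1N\sum_{n=1}^\infty\frac{|1+\chi(n)|^2}{n^{1+2\delta}}\longrightarrow0.\]
On the other hand, $\chi(n)\to1$ for each fixed $n$, so $(1+\chi)\mathbb{E}V\to2v_g$ by dominated convergence. For small $\delta$ there is therefore a choice of the points for which (b) holds with $v'=\chi V$.
\end{proof}
\end{lem}

\begin{proof}[Final step in the proof of Theorem \ref{thm:blaschke}]
Let $v\in\mathscr{C}$ and $\epsilon>0$, and choose a positive integer $r$ with $2^{1-r}\epsilon^{-1/2}\leq\epsilon$. Apply Lemma \ref{lem:halving}~(b) with $\lambda=\epsilon/r$ to $v$, then to the resulting $v'$, and so on, $r$ times in all. This gives an admissible set of mass at most $\epsilon$, a vector $V$ in its span and some $v_r\in\mathscr{C}$ such that
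\[\|v-V-2^{-r}v_r\|\leq2\epsilon.\]
Next apply Lemma \ref{lem:halving}~(a) to $v_r$ with $\lambda=\epsilon$. Altogether we obtain an admissible set of mass at most $2\epsilon$ whose span is within $3\epsilon$ of $v$.

Do this with $\epsilon=2^{-m}$ and $v=k_{n_m}$ for $m=1,2,\ldots$, where the sequence $(n_m)$ takes every positive integer value infinitely often. The union $S$ of the resulting sets satisfies \eqref{eq:blaschke} and $|t_j|\leq h(\sigma_j-1/2)$. A function $f\in\mathscr{H}^2$ which vanishes on $S$ vanishes at every positive integer. Since a non-trivial Dirichlet series has no zeros far to the right, we conclude that $f=0$.
\end{proof}

\end{document}
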